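\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{formula}{Formula}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Pl}{\mathcal P}

\title{Soap bubble linkages and Morgan's uniqueness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper shows that a planar soap bubble cluster with positive second variation is not determined by its combinatorial type and its areas. This disproves a conjecture of Morgan \cite[Conjecture 1.5]{Mo}. The number of such clusters can be exponential in the number of bubbles, for an open set of areas and with all pressures positive. The statements are in section \ref{main}.

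The proof has a mechanical half and a convex half. In the first we build a four-bar linkage out of bubbles. It surrounds a chamber, and prescribing the chamber's area leaves the linkage two positions. In the second we lift the cluster to a partition of hyperbolic space into convex polyhedra and split the second variation into one term for each face. Minkowski's inequality gives each term a sign, and its equality case shows that only motions of the linkage cost nothing.

In the positive direction, the standard double bubble is the only stable planar double bubble \cite{MW}. For larger clusters, Weaire, Cox and Graner \cite{WCG} observed that stability alone does not give uniqueness, because a ring of bubbles around a chamber of zero pressure is floppy. That ring is the closest precedent for our construction, and the idea of a chamber having the pressure of its surroundings comes from it. Floppy clusters have degenerate second variation, and Morgan's hypothesis excludes them.

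The description of clusters by Voronoi diagrams that we use is due to Moukarzel \cite{Mou} and, in the form involving convex polyhedra, to Milman and Neeman \cite{MN}. For the M\"obius invariance of equilibrium see Eppstein \cite{Ep}. Milman and Xu \cite{MX} proved that Voronoi clusters which are M\"obius images of flat ones have non-negative second variation in dimensions at least three; see also \cite{Mi}. Here we need a planar statement with no flatness assumption, together with its equality case.

Section \ref{state} gives the definitions and the theorems. Section \ref{mech} constructs the examples, and section \ref{conv} proves the second variation theorem on which they depend. The last section records what is left open.

\section{Statements and Notation}\label{state}

\subsection{The Non-uniqueness Theorem}\label{main}

We use the definitions of \cite{Mo}. A \emph{cluster} is a finite connected plane graph whose edges are circular arcs or segments meeting in threes at positive angles. Its \emph{regions} are the components of its complement. We write $A_1,\dots,A_n$ for the areas of the bounded regions and $P$ for the total length.

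A cluster is in \emph{equilibrium} if all its angles are $120^\circ$ and its regions have \emph{pressures}, zero for the exterior, such that the signed curvature of each oriented edge is the pressure on its left minus the pressure on its right.

The clusters of one combinatorial type form a manifold. Its coordinates are the vertices and the signed areas between the edges and their chords, and $P$ and the $A_i$ are real analytic. The equilibria are the critical points of $P$ on the level sets of $(A_1,\dots,A_n)$.

\begin{definition}
An equilibrium has \emph{positive second variation} if the Hessian of $P$ on its level set is positive definite modulo rigid motions. For a given type, let $\M$ be the set of these equilibria modulo rigid motions.
\end{definition}

By the implicit function theorem, $\M$ is a real analytic $n$-manifold on which the areas are local coordinates \cite[Theorem 1.4]{Mo}. Morgan conjectured that the area vector determines the point of $\M$.

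\begin{theorem}\label{one}
There is an integer $c$ with the following property. For every $k\ge1$ there are a combinatorial type with $n=ck+2$ bounded regions and a non-empty open set of area vectors, each of which is realized by at least $2^k$ pairwise non-congruent equilibria of that type. All of them have positive second variation, and all their bounded regions have positive pressure.
\end{theorem}

Morgan also asked whether the equilibria of given type and areas form a connected set \cite[Remarks 1.6]{Mo}. Since non-degenerate critical points are isolated, the answer is no.

\begin{corollary}
For these types and areas, the set of equilibria modulo rigid motions has at least $2^k$ components. So does the set of equilibria with non-negative second variation.
\end{corollary}

In the same place it is left open whether the pressures are local coordinates on $\M$. They are not. Moreover, our clusters cannot be joined in $\M$ even when the areas are allowed to change.

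\begin{theorem}\label{two}
For the types in theorem \ref{one}, $\M$ has at least $2^k$ components, and it contains a $k$-dimensional submanifold on which every pressure is constant.
\end{theorem}

\subsection{Regular Families}\label{reg}

Consider the four-dimensional space of functions on $\R^2$ of the form
\[
f(y)=a+b\cdot y-\tfrac12p|y|^2 ,
\]
with the Lorentzian form $q(f)=|b|^2+2ap$. Extend $f$ to the half space $\{(y,z):z\ge0\}$ by replacing $|y|^2$ with $|y|^2+z^2$. Then
\begin{equation}\label{grad}
|\nabla f|^2+2pf=q(f).
\end{equation}
Let $H$ be this closed half space together with $\infty$. At $\infty$ we compare functions by comparing the numbers $-p$.

A M\"obius map $M$ acts by $(Mf)(M(x))=|M'(x)|f(x)$. This action is linear, preserves $q$, and respects comparisons on $H$. It is enough to check this for similarities and for the unit inversion, which sends $(a,b,p)$ to $(-p/2,b,-2a)$.

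The \emph{disk function} with center $o$ and radius $r$ is
\[
N(y)=\frac{r^2-|y-o|^2}{2r}.
\]
It has $q(N)=1$ and $p=1/r$. We call the set $\{N\ge0\}\subset H$ its \emph{ball}. For two disk functions,
\begin{equation}\label{bar}
q(N-\tilde N)=1\quad\Longleftrightarrow\quad |o-\tilde o|^2=r^2-r\tilde r+\tilde r^2 .
\end{equation}

\begin{definition}
Let $\{f_i\}$ be a finite set of these functions. The \emph{cell} of $f_i$ is the subset of $H$ where $f_i$ is maximal. Two members are \emph{neighbors} if their cells meet. The family is \emph{regular} if $q(f_i-f_j)=1$ for all neighbors.

The \emph{graph} of the family is the set of points of $\R^2\cup\{\infty\}$ lying in at least two cells. Its \emph{skeleton} is the set of points of $H$ lying in at least three.
\end{definition}

Adding the same function to every member leaves the cells unchanged. A single cell may meet the plane in several regions, and this will happen in our examples.

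\begin{observation}\label{obs}
Let $\{f_i\}$ be regular.
\begin{enumerate}
\item At most four cells meet at a point of $H$, and at most three at a boundary point. The gradients of the members that are maximal at a finite point are affinely independent.
\item If the graph is connected, has a vertex, and misses $\infty$, then it is an equilibrium cluster. A region in the cell of $f_i$ has pressure $p_i-p_{\rm ext}$, where $p_{\rm ext}$ belongs to the cell containing $\infty$.
\item A small perturbation that keeps $q(f_i-f_j)=1$ for all neighbors is regular, and its cells differ from the original ones by a small isotopy.
\end{enumerate}
\end{observation}

\begin{proof}
By (\ref{grad}), the gradients of the maximal members are pairwise at distance one. At a boundary point they are horizontal. The point $\infty$ can be moved by a M\"obius map, so the first claim follows.

At a vertex the three gradients form an equilateral triangle, so the angles are $120^\circ$. If $p_i>p_j$, then $f_i-f_j$ is a disk function of radius $1/(p_i-p_j)$. If $p_i=p_j$, it is affine. This proves the second claim.

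For the third, compactness of $H$ shows that a small perturbation creates no new neighbors. By the first claim all the strata are cut out transversally, also at the boundary of $H$, so they persist.
\end{proof}

\subsection{The Second Variation}\label{sv}

Let $J$ be rotation by $90^\circ$ and let $\times$ be the determinant of two plane vectors. On an oriented edge let $\sigma$ be arc length, $t$ the unit tangent, $\nu=-Jt$ the right-hand normal, and $\kappa$ the signed curvature. Then $\nu'=\kappa t$ and $t'=-\kappa\nu$. Square brackets denote the value at the end of an edge minus the value at its start.

A tangent vector to the manifold of clusters is represented by a continuous velocity field $X=\xi\nu+\eta t$ on the graph. The tangent vector is determined by $\xi$ and by the values of $X$ at the vertices. At an equilibrium with pressures $\pi_i$, let $Q$ be the Hessian of $P-\sum\pi_iA_i$. On vectors that fix the areas to first order, $Q$ is the second variation. The following formula is standard (compare \cite{HMRR}).

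\begin{formula}\label{form}
$\displaystyle Q(X)=\sum_e\Big(\int_e(\xi'^2-\kappa^2\xi^2)\,d\sigma-[\kappa\xi\eta]\Big).$
\end{formula}

\begin{proof}
We have $P-\sum\pi_iA_i=\sum_e\big({\rm length}(e)-\frac\kappa2\int_e y\times dy\big)$, with the numbers $\kappa$ held fixed. At an equilibrium the first variation of this vanishes on every continuous field, so accelerations contribute nothing. What remains on an edge is the integral of $(X'\cdot\nu)^2-\kappa X\times X'$. Since $X'=(\xi'-\kappa\eta)\nu+(\eta'+\kappa\xi)t$, this integrand is $\xi'^2-\kappa^2\xi^2-\kappa(\xi\eta)'$.
\end{proof}

Note that $\xi=X\times t$, and that the three outgoing unit tangents at a vertex sum to zero. Hence, for any numbers $\omega_v$ attached to the vertices,
\begin{equation}\label{cancel}
\sum_e[\omega\xi]=0 .
\end{equation}

Each function $f$ of section \ref{reg} defines a Killing field
\[
V_f=-J\nabla f=-Jb+pJy .
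\]
It has angular velocity $p$ and satisfies $V_f\times dy=df$. If $N$ is a disk function, then $V_N$ is a rotation about its center.

\begin{theorem}\label{stab}
Let a cluster be the graph of a regular family in which neighbors have different values of $p$. If $X$ fixes all areas to first order, then $Q(X)\ge0$. If also $Q(X)=0$, then there is a Killing field $V_\Gamma$ for each component $\Gamma$ of the skeleton such that:
\begin{enumerate}
\item $X=V_\Gamma$ at the vertices in $\Gamma$, and $\xi=V_\Gamma\cdot\nu$ on every edge with an endpoint in $\Gamma$;
\item if an edge joins $\Gamma$ to $\Gamma'$, then $V_\Gamma=V_{\Gamma'}$ at the center of its circle.
\end{enumerate}
\end{theorem}

So the components of the skeleton act as rigid bodies, hinged at the centers of the edges that join them. The proof is in section \ref{conv}.

\section{The Mechanical Argument}\label{mech}

We will make one mechanism and insert small copies of it at many vertices.

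\begin{definition}
A \emph{plug} is a regular family with connected graph, consisting of $0$, two affine functions and some disk functions. The first three are its \emph{outer} members. They are exactly the members that are maximal at $\infty$.
\end{definition}

The simplest plug is a standard triple bubble inverted about an exterior vertex. For that plug the next lemma is the familiar decoration of a vertex by a three-sided bubble \cite[Appendix]{Mo}.

\begin{lemma}\label{ins}
Let $v\in\R^2$ be a vertex of a regular family $\G$, let $g\in\G$ be maximal at $v$, and let $\Pl$ be a plug. For small $\epsilon>0$ there are M\"obius maps $M_\epsilon$ such that:
\begin{enumerate}
\item the outer members of $g+M_\epsilon\Pl$ are the three members of $\G$ that are maximal at $v$;
\item $\G\cup(g+M_\epsilon\Pl)$ is regular, and its cells agree with those of $M_\epsilon\Pl$ in a fixed neighborhood of $v$ and with those of $\G$ outside a neighborhood of size $O(\epsilon)$;
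\item $M_\epsilon$ is a M\"obius map that tends to the identity, followed by a similarity.
\end{enumerate}
\end{lemma}

Now we describe the mechanism. For an integer $L\ge2$, let the \emph{strip} $\Sc_L$ consist of $0$ and the unit disk functions centered at
\[
(m,0)\quad(|m|\le L),\qquad\big(m+\tfrac12,\tfrac{\sqrt3}2\big)\quad(-L\le m<L),\qquad m\in\mathbb Z .
\]
Call the disks at $(\pm L,0)$ its \emph{tips}.

The point $v_0=(0,\sqrt3)$ lies on two of the circles and outside the other disks. Let $\iota$ be the inversion with center $v_0$ and radius $\sqrt{L^2+2}$. Its circle is orthogonal to both tips, so it preserves them. Thus $\iota\Sc_L$ is a strip that runs from one tip to the other through $\infty$.

We bridge the gap between the tips with a second strip. Set
\[
\rho=\frac{L-\sqrt3/2}{L-1}.
\]
Let $\T$ be $\Sc_{L-1}$ reflected in the horizontal axis, scaled by $\rho$, and moved down by $\rho-\frac12$. The \emph{toggle} is the family $\U=\iota\Sc_L\cup\T$. Its \emph{hinges} are the four tips $N_1,\dots,N_4$, with centers
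\[
o_1=(-L,0),\quad o_2=\big(\tfrac{\sqrt3}2-L,\tfrac12-\rho\big),\quad
o_3=\big(L-\tfrac{\sqrt3}2,\tfrac12-\rho\big),\quad o_4=(L,0).
\]
The bars $o_1o_2$ and $o_3o_4$ have length $d=\sqrt{1-\rho+\rho^2}$. By (\ref{bar}), $q(N_1-N_2)=q(N_3-N_4)=1$.

\begin{lemma}\label{tog}
For large $L$ the toggle is a plug with the following structure.
\begin{enumerate}
\item The neighbors are those within each strip, together with $N_1,N_2$ and $N_3,N_4$.
\item The skeleton has four components: the skeleton $\Gamma_0$ of $\iota\Sc_L$, the semicircle $\Gamma_1=\{N_1=N_2=0\}$, the skeleton $\Gamma_2$ of $\T$, and the semicircle $\Gamma_3=\{N_3=N_4=0\}$.
\item Each non-zero member has one region. The member $0$ has two, exactly one of which is bounded. We call that one the \emph{chamber}.
\item Each region of $0$ shares exactly one edge with the region of $N_i$. This edge joins $\Gamma_{i-1}$ to $\Gamma_i$, where $\Gamma_4=\Gamma_0$. No other edges join different components.
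\end{enumerate}
\end{lemma}

Fix such an $L$. Let $\U'$ be the image of $\U$ under a M\"obius map near the identity, and keep the same names for its parts. Regard its hinge centers as a four-bar linkage with $o_1$ and $o_4$ fixed. Since $o_2,o_3,o_4$ are not collinear, the nearby positions of the linkage are parametrized by the angle $\tau$ through which the bar $o_1o_2$ has turned.

Let $\U'(\tau)$ be the family obtained by carrying the disks of $\T$ rigidly with the bar $o_2o_3$. Put
\[
D(\tau)=\det(N_1,N_2,N_3,N_4),
\]
where the determinant is taken in the coordinates $(a,b,p)$.

\begin{lemma}\label{move}
There is $\tau_0>0$ such that the following hold for $|\tau|<\tau_0$ and every $\U'$ close enough to $\U$.
\begin{enumerate}
\item $\U'(\tau)$ is regular and has the combinatorics of $\U$.
\item Only the two regions of $0$ change in area.
\item The area $\chi$ of the chamber satisfies $\chi'=\mu D$, where $\mu$ is smooth and nowhere zero.
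\item $D$ has exactly one zero, and that zero is simple.
\end{enumerate}
\end{lemma}

These lemmas are proved in sections \ref{pins}--\ref{pmove}. First we use them.

\begin{proof}[Proof of theorem \ref{one}]
Begin with a standard double bubble, given by $0$ and two disk functions satisfying (\ref{bar}). Decorate $k$ times, using lemma \ref{ins}. The result has a connected skeleton and more than $k$ vertices. Insert small toggles at $k$ of these vertices. Each toggle adds $8L-3$ regions, so $n=ck+2$ with $c=8L-2$.

At each insertion let $g$ belong to a bounded region, which we call the \emph{host}. Every new member is $g$ plus a disk function, and a chamber has the pressure of its host. So all bounded regions have positive pressure.

Two neighbors have the same $p$ exactly when their common circle passes through $\infty$. We remove all such coincidences by applying one more M\"obius map, very close to the identity, to the whole family. The pressures remain positive. After its host function is subtracted, each toggle is still similar to a family $\U'$ covered by lemma \ref{move}.

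Moving a toggle changes the cells only within the small balls of its moving disks, where lemma \ref{ins} says that the rest of the family plays no part. So the toggles move independently, and we obtain equilibria $C(\tau_1,\dots,\tau_k)$ of one type, all with the same pressures. Changing $\tau_l$ only exchanges area between the $l$th chamber and its host. Hence the area vector depends only on $\chi_1(\tau_1),\dots,\chi_k(\tau_k)$.

By lemma \ref{move}, each $\chi_l$ has a non-degenerate critical point. Choose $\tau_l^-$ and $\tau_l^+$ on opposite sides of it with
\[
\chi_l(\tau_l^-)=\chi_l(\tau_l^+),\qquad \chi_l'(\tau_l^\pm)\ne0 .
\]
The $2^k$ clusters $C(\tau_1^\pm,\dots,\tau_k^\pm)$ then have the same areas.

We claim that each has positive second variation. Let $X$ fix the areas to first order. By theorem \ref{stab}, $Q(X)\ge0$. Suppose $Q(X)=0$. The skeleton has one main component, which is attached to $\Gamma_0$ in every toggle, and three more components for each toggle. Subtract from $X$ the Killing field of the main component. The fields on the other three components of a toggle then satisfy
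\begin{equation}\label{flex}
V_1(o_1)=0,\quad V_1(o_2)=V_2(o_2),\quad V_2(o_3)=V_3(o_3),\quad V_3(o_4)=0 .
\end{equation}
As $o_2,o_3,o_4$ are not collinear, such a triple is determined by the angular velocity of $V_1$. It is therefore a multiple of the velocity of the linkage. So $X=\sum c_l\,\partial C/\partial\tau_l$ for some numbers $c_l$. The $l$th chamber has fixed area, which gives $c_l\chi_l'=0$. Thus $X=0$, and the claim is proved.

Since the areas are local coordinates on $\M$, all $2^k$ clusters persist for every nearby area vector, and their pressures stay positive. Restrict to the open set of nearby vectors with distinct entries. A congruence between two of the clusters must then preserve the label of each region. So it preserves the angle $o_4o_1o_2$ in every toggle, where $o_i$ now means the center of the edge between the chamber and the $i$th hinge. Any two of our clusters differ in one of these angles, so they are not congruent.
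\end{proof}

\subsection{Insertion: The Proof of Lemma \ref{ins}}\label{pins}

Translate the plug so that its two non-zero affine members vanish at the origin. Their gradients are unit vectors at an angle of $60^\circ$.

Subtract $g$ from $\G$. The three circles through $v$ have a second common point. Apply a M\"obius map $M^{-1}$ that sends $v$ to $0$ and this second point to $\infty$. The members maximal at $v$ become $0$ and two linear functions, again with unit gradients at $60^\circ$. After including an orthogonal map in $M$, they are the outer members of $\Pl$. Let $m$ be their maximum.

The other members of $M^{-1}(\G-g)$ are less than $m$ on a fixed neighborhood of $0$ in $H$. The disk functions of $\Pl$ are less than $m$ outside a bounded set, including at $\infty$. The dilation $f\mapsto\epsilon f(\cdot/\epsilon)$ fixes the outer members and shrinks that bounded set into the neighborhood.

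At each point, the maximal members of the union are now exactly the maximal members of one of the two families. This gives the first two claims, with $M_\epsilon(y)=M(\epsilon y)$. The third holds because $(M(\epsilon y)-v)/\epsilon$ tends to a similarity. \qed

\subsection{The Toggle: The Proof of Lemma \ref{tog}}\label{ptog}

Consider first a family made of $0$ and unit disk functions. The cell of a disk is the part of its ball lying over the ordinary Voronoi cell of its center. By (\ref{bar}), the family is regular if it has the following property.
\begin{quote}
$(*)$ If a disk of radius at most $1$ has two centers on its boundary and no center in its interior, then those two centers are at distance $1$.
\end{quote}

Within a strip, the only other distances that could occur are $2$ and $\sqrt3$. In the first case the midpoint is a center. In the second the two points are the acute vertices of a rhombus of centers. Its obtuse angles sum to $240^\circ$, so every circle through the acute vertices encloses an obtuse one. Thus $\Sc_L$ is regular.

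The part of its Voronoi diagram inside the union of the disks is a tree. The skeleton consists of the lift of this tree to the top of the balls, with a vertical segment under each branch point. So the skeleton is connected. The regions of the disk functions fill a topological disk, and each has exactly one edge on its boundary. For a tip that edge is a semicircle. It also follows that $\iota\Sc_L$ is a plug.

Next we examine a model joint. Take the half strip with centers $(-m,0)$ and $(-m-\frac12,\frac{\sqrt3}2)$ for integers $m\ge0$. Add its image under $y\mapsto w-y$, where $w=(\frac{\sqrt3}2,-\frac12)$. Let $y$ and $y'$ be centers of the first and second half strips. Projecting onto $w$ gives
\[
|y-y'|\ge1+\tfrac{\sqrt3}2\big(|y|+|y'-w|\big).
\]
Up to symmetry, the only new case to check in $(*)$ is therefore $y'=w$ and $|y|=1$. Here the angle $y0w$ is $150^\circ$. A circle of radius at most $1$ through $y$ and $w$ has radius at least $\sin75^\circ$, and its center is within $2\cos75^\circ$ of the origin. So it encloses the origin, and $(*)$ holds.

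In the model joint, then, the two tips are the only new neighbors. Each loses the middle $120^\circ$ of its semicircular edge, and their regions meet along their common chord. The skeleton gains the semicircle over this chord as a separate component. Nothing else changes.

Now return to $\U$. Away from the balls of one strip, its cells are those of the other strip. The balls of $\Sc_L$ lie within $L+2$ of $v_0$, so their images under $\iota$ are at least $L-2$ from $v_0$. For large $L$, any point of a ball of $\T$ that far from $v_0$ is within $5$ of $o_1$ or $o_4$. So the strips interact only there.

Translate $o_1$ to the origin and let $L\to\infty$. Then $\rho\to1$, and $\iota$ converges on bounded sets to the reflection in the vertical line through $o_1$. The disks of $\U$ that meet a given bounded set therefore converge to those of the model joint. Neighbors in the model satisfy $q=1$ exactly in $\U$. The compactness and transversality argument of observation \ref{obs} shows that for large $L$ the cells near $o_1$ have the combinatorics of the model. The same holds at $o_4$ by symmetry.

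So $\U$ is regular, with the stated neighbors and skeleton. On the sphere, the regions of its non-zero members form two disks glued along two disjoint boundary arcs, that is, an annulus. Each boundary curve of the annulus contains one arc of each hinge circle. The point $\infty=\iota(v_0)$ lies on one of these curves, and the other bounds the chamber. \qed

\subsection{Two Positions: The Proof of Lemma \ref{move}}\label{pmove}

The motion preserves $q(f_i-f_j)$ for all neighbors; for the two bars this is (\ref{bar}). So observation \ref{obs} gives the first claim.

Let $V_i$ be the velocity field of $\Gamma_i$, with $V_0=V_4=0$. These fields satisfy (\ref{flex}), so $V_i-V_{i-1}=\lambda_iV_{N_i}$ for some numbers $\lambda_i$, and $\lambda_1\neq0$. Put
\begin{equation}\label{pot}
B_0=0,\qquad B_i=\lambda_1N_1+\dots+\lambda_iN_i .
\end{equation}
Then $V_i=V_{B_i}$. In particular $B_4$ is a constant, which we call $\beta$.

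The rate of change of the area of a region is $\oint X\times dy$. On an edge with an endpoint in $\Gamma_i$ we have $X\times dy=dB_i$, and $B_{i-1}=B_i$ on the circle $N_i=0$. So the integral vanishes for a region whose vertices all lie in one component. It also vanishes for the region of a hinge. Around the chamber it telescopes to $\pm(B_4-B_0)$. This proves the second claim and shows that $\chi'=\pm\beta$.

From $\sum\lambda_iN_i=\beta$ we obtain
\[
\lambda_1D=\beta\det(1,N_2,N_3,N_4).
\]
The last determinant is non-zero because $o_2,o_3,o_4$ are not collinear. This proves the third claim.

Simple zeros persist under perturbation. So for the last claim it suffices to show that $\tau=0$ is a simple zero for $\U$ itself, and then to shrink $\tau_0$. Write
\[
o_2=o_1+d(\cos\alpha,-\sin\alpha),\qquad o_3=o_4+d(-\cos\gamma,-\sin\gamma).
\]
Up to a non-zero constant, $D$ is the determinant whose rows are
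\[
\big(1,\ o_i,\ |o_i|^2-r_i^2-L^2+1\big),
\]
where $r_i$ is the radius of $N_i$. The last entry is $0$ for $i=1,4$. It is $2-\rho-2Ld\cos\alpha$ for $i=2$, and the same with $\gamma$ for $i=3$. Hence $D$ is a non-zero constant times
\[
\sin\alpha\,\sin\gamma\,\big(G(\alpha)-G(\gamma)\big),\qquad
G(\alpha)=\frac{2-\rho-2Ld\cos\alpha}{\sin\alpha}.
\]
At $\tau=0$ we have $\alpha=\gamma$, and $d\gamma/d\alpha=-1$ by symmetry. Finally
\[
G'(\alpha)=\frac{2Ld-(2-\rho)\cos\alpha}{\sin^2\alpha}>0 ,
\]
so the zero is simple. \qed

\subsection{Components: The Proof of Theorem \ref{two}}

Near any of our $2^k$ clusters, the family $C(\tau_1,\dots,\tau_k)$ is a $k$-dimensional submanifold of $\M$ with constant pressures. It remains to show that the $2^k$ clusters lie in different components.

Call a cluster of our type \emph{hinged} if, for each hinge, its edge with the chamber and its edge with the host lie on the same co-oriented circle or line. We first show that the hinged clusters fill a neighborhood in $\M$ of each of our examples. To do so we vary the regular family, keeping the double bubble in a standard position.
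\begin{itemize}
\item The double bubble has two parameters.
\item The decorations and the disks of the fixed strips can be ordered so that each has exactly three earlier neighbors, and these three are neighbors of one another. The functions at unit $q$-distance from three such members form a hyperbola. So each of these members contributes one parameter.
\item The radii of a moving strip can be varied freely. By (\ref{bar}) they determine its triangles of centers, and hence the strip, up to rigid motion. The linkage then places it with one more parameter $\tau$.
\end{itemize}
This gives $2+k+k(4L-1)+k(4L-2)=n$ parameters. By observation \ref{obs} the resulting clusters are hinged equilibria, and by continuity they lie in $\M$. An edge determines the difference of the two members it separates, so different parameters give different clusters. By invariance of domain these clusters fill an open subset of $\M$.

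A co-oriented edge determines a unique function with $q=1$ that vanishes on it and is positive on the given side. This function depends analytically on the cluster. By analytic continuation, every cluster in the component of one of our examples is hinged. So each toggle's functions $N_1,\dots,N_4$, and their determinant $D$, are defined on the whole component.

Suppose $D=0$ at some cluster in the component, and take a non-trivial relation $\sum\lambda_iN_i=0$. Define $B_i$ by (\ref{pot}), so that $B_4=B_0=0$. Removing the eight hinge edges of this toggle divides the graph into four parts, numbered as the $\Gamma_i$ were. Move the $i$th part by $V_{B_i}$. On a hinge edge the two adjacent fields have the same normal component, so this defines a tangent vector $X$. It is not a rigid motion. It fixes all areas to first order, because the $B_i$ fit together to give a primitive of $X\times dy$.

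Along any edge, the components of a Killing field with angular velocity $\omega$ satisfy $\xi'=\kappa\eta-\omega$ and $\xi''=-\kappa^2\xi$. At each vertex let $\omega$ be the angular velocity of its part. Formula \ref{form} and equation (\ref{cancel}) give
\[
Q(X)=\sum_e[\xi\xi'-\kappa\xi\eta]=-\sum_e[\omega\xi]=0 .
\]
This is impossible in $\M$. So the signs of the $k$ determinants are constant on each of these components. By lemma \ref{move}, our $2^k$ clusters realize all $2^k$ sign patterns. \qed

\section{The Convexity Argument}\label{conv}

Here we prove theorem \ref{stab}. The one inequality we need is Minkowski's inequality for mixed areas (see \cite{Sc}), in the following form.

\begin{fact}\label{mink}
Let $F\subset\R^2$ be compact and convex with non-empty interior. Let $g(\theta)$ be a continuous, piecewise smooth function of the outer normal $\nu=(\cos\theta,\sin\theta)$. If $\oint_{\partial F}g\,d\sigma=0$, then
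\[
I(g)=\int_0^{2\pi}\big(g_\theta^2-g^2\big)\,d\theta\ge0 .
\]
Equality holds only if $g=W\cdot\nu$ for a constant vector $W$.
\end{fact}

Indeed, Fourier series show that the kernel of $I$ consists of the functions $W\cdot\nu$, and that $I$ has exactly one negative direction. The support function $h$ of $F$ has $I(h)=-2\,{\rm area}(F)<0$. The hypothesis says that $g$ is $I$-orthogonal to $h$.

\subsection{The Faces}

Use the coordinates $y$ and $s=\frac12(|y|^2+z^2)$. They identify $H\setminus\{\infty\}$ with the solid paraboloid $s\ge\frac12|y|^2$, a projective model of hyperbolic space. Our functions become exactly the affine functions $a+b\cdot y-ps$. In particular, the cells are convex.

The skeleton is now a finite union of straight \emph{segments}, whose ends we call \emph{nodes}. It avoids $\infty$ because neighbors have different $p$. By observation \ref{obs} there are two kinds of nodes.
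\begin{itemize}
\item A vertex of the cluster is the end of one segment, which is transverse to the boundary paraboloid.
\item Any other node is the end of four segments. It lies in the interior of the tetrahedron spanned by their other ends.
\end{itemize}

For neighbors $f_i,f_j$, the intersection of their cells is a compact convex \emph{face}. Let $F_{ij}$ be its projection to the $y$-plane. Writing $p_{ij}=p_i-p_j$, the set $F_{ij}$ lies in the disk of radius $1/|p_{ij}|$ with center
\[
o_{ij}=(b_i-b_j)/p_{ij}.
\]
Its \emph{sides} are the edges of the cluster between these two cells, which lie on the boundary of the disk, and the projections of some segments. By transversality $F_{ij}$ has non-empty interior, and it has a genuine corner at each of its nodes. We orient its boundary counterclockwise, so that $\nu$ is the outer normal and $\kappa=|p_{ij}|$ on its edges.

On the plane of the face we have $s=o_{ij}\cdot y+{\rm const}$. So an affine function $B=a+b\cdot y-ps$, restricted to that plane, has $y$-gradient $b-p\,o_{ij}$. Its derivative in a direction $t=J\nu$ is therefore
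\begin{equation}\label{deriv}
V_B(o_{ij})\cdot\nu .
\end{equation}

\subsection{Extending the Variation}

Let $X$ fix the areas to first order. Then $\xi\,d\sigma=X\times dy$ has integral zero around every bounded region. So it equals $d\phi$ for a continuous function $\phi$ on the graph.

We extend $\phi$ to the interior nodes by an averaging rule, as in Tutte \cite{Tu}. Each interior node is a unique convex combination of its four adjacent nodes, with positive weights. We require $\phi$ to satisfy the same relation. Every component of the skeleton contains a vertex of the cluster, since an extreme point of its convex hull cannot be an interior node. By the maximum principle, this square linear system has a unique solution. Extend $\phi$ affinely over the segments.

For each node $v$ choose an affine function $B_v$ as follows, and write $V_v=V_{B_v}$.
\begin{itemize}
\item If $v$ is interior, let $B_v$ agree with $\phi$ at the four adjacent nodes. It then agrees with $\phi$ at $v$.
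\item If $v$ is a vertex of the cluster, require $B_v(v)=\phi(v)$ and $V_v(v)=X(v)$. This determines $B_v$ on the tangent plane of the paraboloid. By transversality we may also require $B_v=\phi$ at the adjacent node.
\end{itemize}
In both cases $B_v=\phi$ along every segment that ends at $v$.

Now fix a face. Every direction $\nu$ is an outer normal of $F_{ij}$ at a point of an edge or at a corner. Define
\[
g_{ij}=\begin{cases}
\xi&\text{where $\nu$ is the normal at a point of an edge,}\\
V_v(o_{ij})\cdot\nu&\text{where $\nu$ is a normal at the corner $v$.}
\end{cases}
\]
This function is continuous. At an endpoint $v$ of an edge, the vector $V_v(v)-V_v(o_{ij})$ is tangent to the edge, so the two definitions agree. At the normal to a straight side, (\ref{deriv}) shows that both adjacent corners give the derivative of $\phi$ along that side.

Thus $g_{ij}\,d\sigma=d\phi$ on every side, and so $\oint g_{ij}\,d\sigma=0$. By fact \ref{mink},
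\[
I(g_{ij})\ge0 .
\]

\subsection{Summation: The Proof of Theorem \ref{stab}}

The inequality $Q(X)\ge0$ now follows from an identity.

\begin{formula}\label{sum}
$\displaystyle Q(X)=\sum_{\rm faces}|p_{ij}|\,I(g_{ij})$.
\end{formula}

\begin{proof}
On an edge we have $d\theta=\kappa\,d\sigma$. So the normals of that edge contribute $\int(\xi'^2-\kappa^2\xi^2)\,d\sigma$ to the right side.

At a corner $v$ put $W_v=V_v(o_{ij})$. There $g_{\theta\theta}=-g$, so $g_\theta^2-g^2$ is the derivative of $(W_v\cdot\nu)(W_v\cdot t)$. Assign the resulting boundary terms to the adjacent sides. A side from $v$ to $v'$ receives
\begin{equation}\label{side}
-|p_{ij}|\,\big[(W\cdot\nu)(W\cdot t)\big],
\end{equation}
with $W=W_v$ at its start and $W=W_{v'}$ at its end.

Suppose first that the side is an edge. At an endpoint $v$ we have $W_v=X(v)-\omega_vt/\kappa$, where $\omega_v$ is the angular velocity of $V_v$. So (\ref{side}) equals $-[\kappa\xi\eta]+[\omega\xi]$. By formula \ref{form} and equation (\ref{cancel}), the edges contribute exactly $Q(X)$ in total.

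It remains to show that the straight sides contribute nothing. On a straight side $W_v\cdot\nu=W_{v'}\cdot\nu$, so (\ref{side}) equals
\[
-|p_{ij}|\,\Lambda(o_{ij}),\qquad\text{where }\Lambda(y)=V_v(y)\times V_{v'}(y).
\]
The function $\Lambda$ is affine, because its quadratic term is a multiple of $Jy\times Jy$. It changes sign when $v$ and $v'$ are exchanged.

The segment belongs to three faces $ij$, $jk$ and $ki$, and we must compare their orientations. Let $E(y)$ be the determinant with rows $(1,\,p_m,\,a_m+b_m\cdot y)$ for $m=i,j,k$. It is unchanged by cyclic permutations of the indices. On the plane $f_i=f_j$ we have
\[
f_i-f_k=E(y)/p_{ij}.
\]
So $F_{ij}$ lies on the side of the line $E=0$ where $E$ has the sign of $p_{ij}$, and likewise for $F_{jk}$ and $F_{ki}$. Up to a common sign, the three contributions therefore add up to
\[
p_{ij}\Lambda(o_{ij})+p_{jk}\Lambda(o_{jk})+p_{ki}\Lambda(o_{ki}).
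\]
This is zero, since $\Lambda$ is affine and the cyclic sums of $p_{ij}$ and of $p_{ij}o_{ij}=b_i-b_j$ both vanish.
\end{proof}

Finally suppose $Q(X)=0$. By fact \ref{mink}, $g_{ij}=W_{ij}\cdot\nu$ for a constant vector $W_{ij}$ on each face. Each corner has an interval of normals, so
\[
V_v(o_{ij})=W_{ij}\quad\text{for every node $v$ of that face.}
\]

Let $vv'$ be a segment. The function $B_v-B_{v'}$ vanishes on it. By (\ref{deriv}), this function is also constant on the plane of each face containing the segment. It thus vanishes on two different planes, so it is zero.

Hence $V_v$ depends only on the component $\Gamma$ containing $v$, and we call it $V_\Gamma$. The last display gives the second assertion of theorem \ref{stab}. For the first, $X(v)=V_\Gamma(v)$ by construction, and along an edge we have $\xi=V_\Gamma(o_{ij})\cdot\nu=V_\Gamma\cdot\nu$. \qed

\section{Comments and Questions}

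\begin{enumerate}
\item {\bf Free areas.} Morgan also asks whether all the equilibria of a given type, or all those with non-negative second variation, form a connected set when the areas are free. We have not settled this. Our $2^k$ clusters are joined by the family $C(\tau_1,\dots,\tau_k)$, along which the second variation degenerates but stays non-negative.

\item {\bf Unequal perimeters.} Along that family $dP=\sum\pi_i\,dA_i=0$, because each chamber has the pressure of its host. So our $2^k$ clusters share their perimeter and pressures as well as their areas. Can two points of $\M$ have the same areas and different perimeters?

\item {\bf The smallest example.} The integer $L$ comes from a limiting argument, and we have not estimated it. What is the least number of regions for which uniqueness fails?
\end{enumerate}

\end{document}
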